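\documentclass[11pt,oneside]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\OK}{\mathcal O_K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
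\newcommand{\cR}{\mathcal R}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\mathrm{id}}

\title[Symmetric perfect sets with random algebraic ratios]{Uniqueness and multiplicity of symmetric perfect sets with random algebraic ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Salem and Zygmund, the symmetric perfect set of constant ratio $1/\beta$ is a set of uniqueness for trigonometric series exactly when $\beta$ is a Pisot number. We solve the corresponding problem for variable ratios $1/\beta_n$, where the $\beta_n$ are drawn independently from a finite set of algebraic numbers. One degenerate borderline case is left aside; it never occurs for rational ratios. The set is almost surely a set of uniqueness if and only if no embedding of the field of the $\beta_n$ sends them all to the unit circle and, for some $\lambda$, the expected time during which $\lambda\beta_1\cdots\beta_n$ remains a Pisot number of this field is infinite. Otherwise, the Fourier transform of its natural measure almost surely vanishes at infinity. The criterion can be read off from finitely many Lyapunov exponents and, when some of them vanish, from the exit exponent of a random walk in a cone. We also treat stationary sequences of ratios, and we show that random transcendental ratios can produce sets of uniqueness.
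\end{abstract}

\maketitle

\section{Introduction}

A subset of the circle is a \emph{set of uniqueness} if the zero series is the only trigonometric series that converges to $0$ outside it, and a \emph{set of multiplicity} otherwise. The classical examples in this theory are the symmetric perfect sets. Let $\bb=(\beta_n)_{n\ge1}$ be a sequence of real numbers greater than $2$, which we call a \emph{base}, and write $P_n=\beta_1\cdots\beta_n$ and $P_0=1$. The \emph{symmetric perfect set} with ratios $1/\beta_1,1/\beta_2,\ldots$ is
\[
	E(\bb)=\Big\{\sum_{n\ge1}\varepsilon_nr_n : \varepsilon_n\in\{0,1\}\Big\},
	\qquad\text{where } r_n=\frac1{P_{n-1}}-\frac1{P_n}.
\]
It is obtained from $[0,1]$ by keeping, at step $n$, the two end pieces of relative length $1/\beta_n$ of each remaining interval. Choosing the digits $\varepsilon_n$ independently and uniformly gives a probability measure $\mu_{\bb}$ on $E(\bb)$.

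For a constant base $(\beta,\beta,\ldots)$, the nature of this set is decided by arithmetic. Bary~\cite{Bary1937} proved that a rational $\beta$ gives a set of uniqueness if and only if it is an integer. Salem~\cite{Salem1943} showed that the Fourier transform of $\mu_{\bb}$ vanishes at infinity unless $\beta$ is a Pisot number. Building on work of Piatetski-Shapiro, Salem and Zygmund~\cite{SalemZygmund1955} then proved that Pisot numbers do give sets of uniqueness. Li and Sahlsten~\cite{LiSahlsten2022}, Br\'emont~\cite{Bremont2021}, and Varj\'u and Yu~\cite{VarjuYu2022} have extended this classification to self-similar sets.

For variable ratios, the characterization of the sets of uniqueness is a long-standing problem; see~\cite{KahaneSalem1963,KechrisLouveau1987} for background. Periodic bases are covered by the theorem of Salem and Zygmund on homogeneous sets~\cite[Chapter~VII]{Salem1963}. Bases made of integers give sets of uniqueness, as do the related Moran sets studied by Lai and Xie~\cite{LaiXie2026}. Meyer~\cite{Meyer1972} obtained the same conclusion when $\sum\beta_n^{-2}<\infty$. In the opposite direction, Salem~\cite{Salem1942} proved that ratios drawn independently and uniformly from intervals almost surely give sets of multiplicity, and Baker, Koivusalo, Troscheit and Zhang~\cite{BKTZ2025} recently studied the Fourier decay in a model of that kind. The arguments for such models rely on the continuous distribution of the ratios. To our knowledge, no classification was available for ratios drawn from a finite set, even from a pair of rational numbers.

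Our main purpose is to give this classification for algebraic numbers. Let the $\beta_n$ be independent and identically distributed in a finite set $B$ which generates a real number field $K$. Each place $v$ of $K$, other than the given real one, has a Lyapunov exponent $\chi_v=\EE\log|\beta_1|_v$. We discard the finite places at which all elements of $B$ are units. If the remaining exponents are all negative, then $E(\bb)$ is almost surely a set of uniqueness (Theorem~\ref{Thm:Uniqueness}). If one of them is positive, then it is almost surely a set of multiplicity (Theorem~\ref{Thm:Positive}).

When the largest exponent is zero, the answer is no longer a function of the exponents. The places with exponent zero define a centered random walk and a cone. If this cone is non-empty, the walk stays in it for $n$ steps with probability of order $n^{-\kappa}$, and the threshold for uniqueness is $\kappa\le1$. Theorem~\ref{Thm:Main} gathers all cases in a single criterion:
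\begin{quote}
\emph{$E(\bb)$ is almost surely a set of uniqueness if and only if no embedding of $K$ maps $B$ into the unit circle and, for some $\lambda\in K$, the first time at which $\lambda P_n$ is not a Pisot number generating $K$ has infinite expectation.}
\end{quote}
Sufficiency is proved for every $B$ and every distribution. Necessity is proved except when $B$ fails a spanning condition and, at the same time, two or more places have a non-constant walk with exponent zero. In particular, the result is complete for rational ratios, where it gives a random version of Bary's theorem (Corollary~\ref{Cor:Rational}).

Three of our tools are classical: the method of Salem and Zygmund for uniqueness, Pisot's way of passing from products close to integers to elements of a number field (see~\cite{Salem1963}), and the counting argument of Erd\H os and Kahane (see~\cite{PSS2000}). The main difficulty lies in the case $\kappa>1$. A large Fourier coefficient allows a bounded number of exceptional positions. At each of them, a cancellation in a sum of $S$-units could send the walk deep inside the cone, and we cannot rule out such cancellations one by one. Instead, we count them with the theorem of Evertse, Schlickewei and Schmidt~\cite{ESS2002}, and we show that the walk rarely meets one. For products of two Bernoulli convolutions with constant ratios, Nguyen~\cite{Nguyen2026} recently excluded a coincidence of a similar nature by means of Roth's theorem.

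Here is the plan of the text. Section~\ref{Sec:Prelim} contains the notation and the results that we quote. Section~\ref{Sec:Uniqueness} gives the sufficient condition for uniqueness. In Section~\ref{Sec:Near}, we relate large Fourier coefficients to elements of $K$. Sections~\ref{Sec:Positive} and~\ref{Sec:Critical} establish multiplicity, first for a positive exponent and then for zero exponents. The classification and some examples are found in Section~\ref{Sec:Main}. Section~\ref{Sec:Beyond} deals with stationary bases and with transcendental ones, and the last section lists what remains open.

\section{Preliminaries}
\label{Sec:Prelim}

We write $\|x\|$ for the distance from a real number $x$ to $\Z$, and $\T=\R/\Z$. The letters $C$ and $c$ in estimates stand for positive constants, which may change from line to line. They may depend on the distribution of the base and on the parameters fixed in the statement under proof.

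\subsection{Sets of uniqueness}

A probability measure $\mu$ on $\R$ is a \emph{Rajchman measure} if $\widehat\mu(t)=\int e^{-2\pi itx}\,d\mu(x)$ tends to $0$ as $t\to\infty$. A closed set $E\subset[0,1]$ is an \emph{$H^{(d)}$-set} if there are vectors $N_1,N_2,\ldots\in\Z^d$ and a non-empty open set $O\subset\T^d$ such that $|\langle a,N_n\rangle|\to\infty$ for each non-zero $a\in\Z^d$, and $xN_n\bmod\Z^d$ lies outside $O$ for all $x\in E$ and all $n$. The next two facts are proved in~\cite{Salem1963,KechrisLouveau1987}. The second one is due to Piatetski-Shapiro.

\begin{theorem}
\label{Thm:Classical}
A closed subset of $[0,1]$ that carries a Rajchman measure is a set of multiplicity. An $H^{(d)}$-set is a set of uniqueness.
\end{theorem}

\subsection{Numbers and places}

We fix a finite non-empty set $B$ of real algebraic numbers greater than $2$. We put $\bar b=\max B$, $K=\Q(B)\subset\R$ and $d=[K:\Q]$. The ring of integers of $K$ is $\OK$, and $\Tr$ is the trace from $K$ to $\Q$. A \emph{Pisot number of $K$} is an element $\alpha>1$ of $\OK$ such that $|\sigma\alpha|<1$ for every embedding $\sigma\ne\id$ of $K$ in $\C$. Such numbers exist~\cite[Chapter~I]{Salem1963}. For $K=\Q$, they are the integers greater than $1$.

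If $v$ is the archimedean place defined by an embedding $\sigma$, we set $|x|_v=|\sigma x|$. If $v$ is a finite place, then $|\cdot|_v$ extends a $p$-adic absolute value. We let $V$ be the finite set formed by the archimedean places other than that of $\id$, together with the finite places at which some element of $B$ is not a unit.

The multiplicative group $\Gamma$ generated by $B$ is free abelian. We view it as a lattice in the vector space $\Gamma\otimes\R$, on which we fix a norm, with associated distance $\dist$. The maps $\log$ and $\log|\cdot|_v$ extend to linear forms on this space. We shall use Liouville's inequality in the following form.

\begin{lemma}
\label{Lem:Liouville}
Fix a finite set $F\subset K$, an integer $s$ and a place $v$. Let $R\ge1$ and let $z\ne0$ be a sum of at most $s$ terms $a\gamma$ with $a\in F$, $\gamma\in\Gamma$ and $\dist(\gamma,1)\le R$. Then $e^{-CR}\le|z|_v\le e^{CR}$.
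\end{lemma}

\begin{proof}
The upper bound is clear at each place, and $|z|_{v'}\le1$ outside a finite set of places that depends only on $F$ and $B$. The product formula gives the lower bound.
\end{proof}

\begin{theorem}[Evertse, Schlickewei and Schmidt~\cite{ESS2002}]
\label{Thm:ESS}
Let $a_1,\ldots,a_l\in K\setminus\{0\}$. The number of solutions $(y_1,\ldots,y_l)\in\Gamma^l$ of $a_1y_1+\cdots+a_ly_l=1$ in which no non-empty subsum vanishes is bounded in terms of $l$ and the rank of $\Gamma$ only.
\end{theorem}

\subsection{Random walks}

All our random walks have independent, identically distributed steps with finitely many values. Besides Hoeffding's inequality, we need two standard concentration bounds~\cite{Esseen1968}. A real walk with non-constant steps lies at time $j$ in a given interval of length $y\ge1$ with probability at most $Cy/\sqrt j$. A walk on a lattice, whose steps have an affine hull of dimension $e$, lies at time $j$ at a given point with probability at most $Cj^{-e/2}$.

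\begin{theorem}[Denisov and Wachtel~\cite{DW2015,DW2019}]
\label{Thm:DW}
Let $(X_n)$ be a centered walk whose steps span a real vector space $W$ of dimension $e\ge1$, and let $\cC\ne W$ be a non-empty open convex cone in $W$. There are $\kappa>0$, $c>0$ and $x\in\cC$ such that the exit time $\tau$ of $x+X_n$ from $\cC$ satisfies $\PP(\tau>n)\sim cn^{-\kappa}$. Moreover, the law of $(x+X_n)/\sqrt n$ given $\tau>n$ converges weakly to a law with positive density on $\cC$.
\end{theorem}

The exponent is explicit~\cite{DW2015}. If $e=1$, then $\kappa=\frac12$. If $e\ge2$, give $W$ the Euclidean structure in which the covariance is the identity. Then $2\kappa(2\kappa+e-2)$ is the first Dirichlet eigenvalue of the intersection of $\cC$ with the unit sphere. For a quadrant and two coordinates with correlation $\rho\in(-1,1)$, this gives
\begin{equation}
\label{Eq:Quadrant}
	\kappa=\frac{\pi}{2\arccos(-\rho)}.
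\end{equation}

\subsection{Random bases and their exponents}

A \emph{random base} is a sequence $\bb$ of independent, identically distributed elements of $B$, each value having positive probability. Since we often read a base backwards, we introduce a second sequence $b_1,b_2,\ldots$ with the same law. Thus $(\beta_n,\ldots,\beta_1)$ is distributed as $(b_1,\ldots,b_n)$. We let $\cF_j$ be the $\sigma$-algebra generated by $b_1,\ldots,b_j$, and we put
\[
	Q_j=b_1\cdots b_j,\qquad u_j=Q_j-Q_{j-1},\qquad S_j^v=\log|Q_j|_v.
\]
Note that $Q_j/2\le u_j\le Q_j$, so that $u_{j+1}\le2\bar b\,u_j$.

The \emph{exponent} of a place $v\in V$ is $\chi_v=\EE\log|b_1|_v$. We call $v$ \emph{neutral} if $|b|_v=1$ for all $b\in B$; such a place is archimedean. We call $v$ \emph{critical} if $\chi_v=0$ and $v$ is not neutral. Let $V_0$ be the set of critical places. The steps of the centered walk $(S_j^v)_{v\in V_0}$ span a subspace $W$ of $\R^{V_0}$, in which we consider the cone
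\[
	\cC=\{x\in W : x_v<0\text{ for all }v\in V_0\}.
\]
The \emph{cone exponent} $\kappa$ of the random base is $0$ if $V_0$ is empty. Otherwise, it is $\infty$ if $\cC$ is empty, and it is given by Theorem~\ref{Thm:DW} if $\cC$ is not. Finally, we set
\[
	q(g,n)=\PP\big(S_j^v\le g\text{ for all }j\le n\text{ and }v\in V_0\big).
\]

\begin{lemma}
\label{Lem:Cone}
\leavevmode
\begin{enumerate}
\item If $\kappa<\infty$, there is $g_0\ge1$ such that $q(g_0,n)\ge cn^{-\kappa}$ and $q(g,n)\le C(g^2/n)^{\kappa}$ for all $g,n\ge1$.
\item If $\kappa=\infty$, there is $v\in V_0$ with the following property: if $g\ge0$ and $S_j^{v'}\le g$ for all $v'\in V_0$, then $|S_j^v|\le Cg$.
\item If $v\in V_0$, then $\PP(\max_{j<m}|S_j^v|\le m^{1/3})\le Ce^{-cm^{1/3}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), we may assume that $V_0\ne\emptyset$. Take $x$ and $\tau$ as in Theorem~\ref{Thm:DW}. The lower bound holds as soon as $g_0\ge\max_v|x_v|$. For large $m$, the limit law shows that with probability at least $cm^{-\kappa}$ we have $\tau>m$ and $x_v+S_m^v<-\sqrt m$ for all $v\in V_0$. Hence
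\[
	cm^{-\kappa}q(\sqrt m,n)\le\PP(\tau>m+n)\le Cn^{-\kappa},
\]
and the upper bound follows because $q$ increases with $g$.

For (2), we separate $W$ from the open negative orthant. This gives weights $w_v\ge0$, not all zero, such that $\sum_vw_vS_j^v=0$ for all $j$. Any $v$ with $w_v>0$ is suitable.

For (3), cut the time interval into about $m^{1/3}$ blocks of length about $m^{2/3}$. By the central limit theorem, the increment over each block exceeds $2m^{1/3}$ with probability bounded from below, and the blocks are independent.
\end{proof}

Applied to a half-line, the proof of (1) also shows that a non-constant centered real walk stays below $g\ge1$ for $n$ steps with probability at most $Cg/\sqrt n$.

\section{Small conjugates and sets of uniqueness}
\label{Sec:Uniqueness}

We begin with a deterministic criterion. Its proof adapts the method of Salem and Zygmund; see~\cite{Meyer1972,VarjuYu2022} for related forms of the argument. For $\bb\in B^{\mathbb N}$, we put
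\[
	\Phi_n(\bb)=\sum_{k=0}^{n}\sum_{v\in V}\Big|\frac{P_n}{P_k}\Big|_v.
\]

\begin{proposition}
\label{Pro:Deterministic}
If $\liminf_n\Phi_n(\bb)<\infty$, then $E(\bb)$ is an $H^{(d)}$-set.
\end{proposition}

\begin{proof}
We restrict $n$ to an infinite set on which $\Phi_n(\bb)\le A$ and along which the shifted sequences $(\beta_{n+1},\beta_{n+2},\ldots)$ converge in $B^{\mathbb N}$. Their symmetric sets $E_n$ then converge in the Hausdorff metric to a symmetric set $E_*$. It has measure zero because $\min B>2$. The bounds at the finite places give an integer $D\ge1$, independent of $n$, such that $DP_n/P_k\in\OK$ for $0\le k\le n$.

Let $\omega=(\omega_1,\ldots,\omega_d)$ be a basis of $\OK$, and put $N_n=(\Tr(D\omega_iP_n))_{1\le i\le d}\in\Z^d$. Since $|\sigma P_n|\le A$ for $\sigma\ne\id$, we have $N_n=DP_n\omega+O(1)$. Hence $|\langle a,N_n\rangle|\to\infty$ for each non-zero $a\in\Z^d$.

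Consider $x=\sum\varepsilon_kr_k$ in $E(\bb)$. We have $DP_nx=\alpha+Dy$, where $y\in E_n$ and $\alpha=D\sum_{k\le n}\varepsilon_kP_nr_k$. The number $\alpha$ belongs to $\OK$, and $|\sigma\alpha|\le2DA$ for $\sigma\ne\id$. Now
\[
	xN_n-(\Tr(\omega_i\alpha))_{1\le i\le d}
	=Dy\,\omega+\sum_{\sigma\ne\id}\big(x\,\sigma(DP_n)-\sigma\alpha\big)\,\sigma\omega .
\]
The $d$ vectors $\sigma\omega$ are linearly independent over $\C$. So the last sum, which is real and bounded, lies in a fixed compact subset $H$ of a hyperplane of $\R^d$ that does not contain $\omega$. By Fubini's theorem, the compact set $DE_*\,\omega+H$ has measure zero, and so has its image in $\T^d$. Choose an open ball $O\subset\T^d$ at positive distance from this image. For large $n$, the point $xN_n\bmod\Z^d$ lies outside $O$ for every $x\in E(\bb)$.
\end{proof}

To apply this to a random base, we show that a walk which stays in the cone also moves away from its boundary.

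\begin{lemma}
\label{Lem:Repulsion}
Suppose that no place is neutral, that $\chi_v\le0$ for all $v\in V$, and that $\kappa<\infty$. There is $A$ such that, for all $n\ge1$,
\[
	\PP\Big(\sum_{j=0}^n\sum_{v\in V}|Q_j|_v\le A\Big)\ge cn^{-\kappa}.
\]
\end{lemma}

\begin{proof}
Let $\cH$ be the event that $S_i^v\le g_0$ for all $i\le3n$ and $v\in V_0$. By Lemma~\ref{Lem:Cone}, $\PP(\cH)\ge cn^{-\kappa}$. We claim that, for $3\le j\le n$ and $v\in V$,
\begin{equation}
\label{Eq:Repulsion}
	\PP\big(\cH\cap\{S_j^v>-j^{1/10}\}\big)\le Cj^{-6/5}(\log j)^{2\kappa}\,n^{-\kappa}.
\end{equation}
If $\chi_v<0$, then Hoeffding's inequality and the Markov property at time $j$ bound the left side by $Ce^{-cj}q(Cj,n)$, which is enough.

Suppose that $v$ is critical. Put $y=g_0+j^{1/10}$ and $j'=\lfloor j/3\rfloor$. The part of $\cH$ on which $|S_{2j}^{v'}|>\sqrt j\log j$ for some $v'\in V_0$ has probability at most $Ce^{-c\log^2j}q(Cj,n)$, which is again enough. On the remaining part of the event in~\eqref{Eq:Repulsion}, the following five conditions hold.
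\begin{itemize}
\item All critical coordinates stay below $g_0$ up to time $j'$.
\item We have $S_i^v-S_j^v\le y$ for $j-j'\le i\le j$.
\item We have $S_i^v-S_j^v\le y$ for $j\le i\le2j$.
\item We have $S_i^{v'}-S_{2j}^{v'}\le g_0+\sqrt j\log j$ for $2j\le i\le2j+n$ and $v'\in V_0$.
\item The number $S_j^v$ lies in a given interval of length $y$.
\end{itemize}
The first four involve disjoint sets of steps. Their probabilities are at most $Cj^{-\kappa}$, $Cy/\sqrt j$, $Cy/\sqrt j$ and $C(j\log^2j/n)^{\kappa}$. None of them involves the steps $j'+1,\ldots,j-j'$, and given all the other steps, the fifth condition has probability at most $Cy/\sqrt j$. The product of these bounds proves~\eqref{Eq:Repulsion}.

The factors $j^{-6/5}(\log j)^{2\kappa}$ are summable. So there is $j_0$, independent of $n$, such that with probability at least $\PP(\cH)/2$ we have $|Q_j|_v\le\exp(-j^{1/10})$ for all $v\in V$ and $j_0\le j\le n$. The terms with $j<j_0$ are bounded, and the lemma follows.
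\end{proof}

\begin{theorem}
\label{Thm:Uniqueness}
Let $\bb$ be a random base. If no place is neutral, $\chi_v\le0$ for all $v\in V$ and $\kappa\le1$, then $E(\bb)$ is almost surely a set of uniqueness.
\end{theorem}

\begin{proof}
Let $\cE_n$ be the event $\Phi_n(\bb)\le A$. Reading the base backwards, Lemma~\ref{Lem:Repulsion} gives $\sum_n\PP(\cE_n)=\infty$. If $m<n$, the event $\cE_n$ implies that the terms of $\Phi_n$ with $k\ge m$ have sum at most $A$. This last event is independent of $\cE_m$ and has probability $\PP(\cE_{n-m})$. Therefore
\[
	\sum_{m<n\le N}\PP(\cE_m\cap\cE_n)\le\Big(\sum_{n\le N}\PP(\cE_n)\Big)^2.
\]
By the lemma of Kochen and Stone~\cite{KochenStone1964}, infinitely many $\cE_n$ occur with positive probability. Changing finitely many $\beta_k$ changes all the $\Phi_n$ by a bounded factor, so $\{\liminf\Phi_n<\infty\}$ is a tail event. It thus has probability $1$. We conclude with Proposition~\ref{Pro:Deterministic} and Theorem~\ref{Thm:Classical}.
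\end{proof}

\section{Products close to integers and spanning words}
\label{Sec:Near}

We now prepare the proofs of multiplicity. For $M>0$, we say that a word $b_1\cdots b_n$ over $B$ is \emph{$M$-resonant} if
\begin{equation}
\label{Eq:Resonant}
	\sum_{j=1}^n\|xu_j\|^2\le M\qquad\text{for some }x\in[1,\bar b].
\end{equation}
We let $\cR_n(M)$ be the event that the random word $b_1\cdots b_n$ is $M$-resonant.

\begin{lemma}
\label{Lem:Resonance}
Let $\bb\in B^{\mathbb N}$. If, for each $M$, only finitely many of the words $\beta_n\cdots\beta_1$ are $M$-resonant, then $\mu_{\bb}$ is a Rajchman measure. For a random base, this happens almost surely if $\sum_n\PP(\cR_n(M))<\infty$ for each $M$.
\end{lemma}

\begin{proof}
Let $P_n\le t<P_{n+1}$. With $x=t/P_n$ and $b_j=\beta_{n+1-j}$, we have $x\in[1,\bar b]$ and $tr_{n+1-j}=xu_j$. Hence
\[
	|\widehat{\mu_{\bb}}(t)|=\prod_{k\ge1}|\cos(\pi tr_k)|\le\exp\Big(-\sum_{j=1}^n\|xu_j\|^2\Big).
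\]
This gives the first assertion. The second one follows from the Borel--Cantelli lemma.
\end{proof}

For a word $w$ of length $L$ over $B$, we define $u_1(w),\ldots,u_L(w)$ from its letters as above. We let $Q(w)$ be the product of its letters and $U(w)$ be the $\Q$-span of the $u_i(w)$. Then
\begin{equation}
\label{Eq:Concatenation}
	U(ww')=U(w)+Q(w)U(w').
\end{equation}
The word $w$ is \emph{spanning} if $U(w)=K$. The set $B$ is \emph{spanning} if, for some $L$, all words of length $L$ are spanning.

\begin{lemma}
\label{Lem:Spanning}
There is always a spanning word. The set $B$ is spanning if it has one element, or if every non-empty product of elements of $B$ generates $K$. In particular, it is spanning if $K=\Q$.
\end{lemma}

\begin{proof}
Choose $w$ such that $U(w)$ has maximal dimension. For each word $z$, we have $U(wzw)=U(w)$, so $Q(wz)U(w)=U(w)$ by~\eqref{Eq:Concatenation}. Taking for $z$ the empty word and then the letters, we get $bU(w)=U(w)$ for all $b\in B$. Since $U(w)\ne0$, it follows that $U(w)=K$.

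The case of one element is clear. Suppose that every non-empty product generates $K$ but that $B$ is not spanning. By~\eqref{Eq:Concatenation}, a word with a spanning factor is spanning. So the infinite words without spanning factors form a non-empty subshift, which contains a recurrent word. Among the prefixes of this word, choose $w$ with $U(w)$ of maximal dimension. Some $wzw$ is again a prefix, whence $Q(wz)U(w)=U(w)$. As $Q(wz)$ generates $K$, we get $U(w)=K$, a contradiction.
\end{proof}

For each spanning word $w$, we choose a basis $(u_i(w))_{i\in I}$ of $K$ and let $(u_i^*)_{i\in I}$ be the dual basis for the trace form. Suppose that $w$ \emph{occurs at position $j$}, meaning that $b_{j+1}\cdots b_{j+L}=w$. Given integers $a_{j+1},\ldots,a_{j+L}$, we call
\[
	\alpha=\sum_{i\in I}a_{j+i}u_i^*
\]
the \emph{number read at position $j$}. It is the only element of $K$ such that $\Tr(\alpha u_i(w))=a_{j+i}$ for all $i\in I$.

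\begin{lemma}
\label{Lem:Reading}
There are an integer $D\ge1$ and a constant $C$, depending only on $w$, such that $D\alpha\in\OK$ and the following holds. If $x\in\R$ and $|xu_{j+i}-a_{j+i}|\le\eta$ for $1\le i\le L$, then
\[
	|\alpha-xQ_j|\le C\eta
	\qquad\text{and}\qquad
	|\sigma\alpha|\le C\eta\quad\text{for all }\sigma\ne\id .
\]
\end{lemma}

\begin{proof}
Take for $D$ a common denominator of the $u_i^*$. By duality, $\sum_{i\in I}u_i(w)\,\sigma(u_i^*)$ equals $1$ if $\sigma=\id$ and $0$ otherwise. It remains to write $a_{j+i}=xQ_ju_i(w)+O(\eta)$.
\end{proof}

\section{Positive exponents and multiplicity}
\label{Sec:Positive}

In this section, $B$ need not be spanning. As long as the numbers $xu_j$ are very close to integers, the number read at one position gets multiplied by the successive letters. A positive exponent eventually makes it large at some place, whereas Lemma~\ref{Lem:Reading} keeps it small at each occurrence of a spanning word. The growth must therefore take place in a long stretch without this word, and this is unlikely.

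\begin{lemma}
\label{Lem:Block}
Suppose that $\chi_{v_0}>0$ for some $v_0\in V$. There is an integer $R\ge3$ such that, for each $\eta>0$, one can find $\varepsilon>0$ and $m_0$ with the following property. Let $a_1,a_2,\ldots$ be random integers, where $a_j$ is $\cF_j$-measurable, and let $m\ge m_0$. Then the event
\[
	\cG_m=\big\{\text{there is }x\in[1,\bar b]\text{ with }|xu_j-a_j|\le\varepsilon\text{ for }m<j\le Rm\big\}
\]
satisfies $\PP(\cG_m\mid\cF_m)\le\eta$.
\end{lemma}

\begin{proof}
All probabilities below are conditional on $\cF_m$. We fix a spanning word $w$, of length $L$. We shall choose a large $h$, then a small $\varepsilon\in(0,1)$, and then $m_0$. The constants do not depend on these choices.

Put $\varepsilon_v=\varepsilon$ if $v$ is archimedean and $\varepsilon_v=1$ otherwise, and let $N(z)=\max_{v\in V}|z|_v/\varepsilon_v$. Let $\tau_0$ be the first position $j\ge m$ at which $w$ occurs, and let $\alpha$ be the number read there. For $j\ge\tau_0$, set $\alpha_j=\alpha Q_j/Q_{\tau_0}$. Let $\tau$ be the first $j\ge\tau_0+L$ such that $N(\alpha_j)>e^h$. Both $\tau_0+L$ and $\tau$ are stopping times.

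\emph{Step 1: we may assume that $\tau\le Rm$.} We have $\tau_0+L\le2m$ with probability tending to $1$. In that case, on $\cG_m$, Lemma~\ref{Lem:Reading} shows that $D\alpha$ is a non-zero algebraic integer whose conjugates have modulus at most $e^{Cm}$. By the product formula, $|\alpha_{\tau_0+L}|_{v_0}\ge e^{-C_1m}$. Choose $R$ such that $(R-2)\chi_{v_0}>2C_1$. The law of large numbers, applied to the next $(R-2)m$ steps, shows that $\PP(\cG_m\cap\{\tau>Rm\})$ tends to $0$ as $m\to\infty$, uniformly in $(a_j)$.

\emph{Step 2: the word $w$ does not occur shortly before $\tau$.} Assume that $\cG_m$ holds, with witness $x$, and that $\tau\le Rm$. By Lemma~\ref{Lem:Reading}, any number read at a position in $[m,Rm-L]$ satisfies $N\le C_2$. So, for large $h$, we have $N(\alpha_j)\le e^h$ whenever $\tau_0\le j<\tau$. For $\tau_0<j\le\tau$, put
\[
	t_j=\Tr\big(\alpha_{j-1}(b_j-1)\big)=\Tr(\alpha u_j/Q_{\tau_0}),
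	\qquad\text{and let } y=x-\alpha/Q_{\tau_0}.
\]
The bounds at the finite places give an integer $D_h\ge1$, which does not depend on $\varepsilon$, such that $D_ht_j\in\Z$. The bounds at the archimedean places and Lemma~\ref{Lem:Reading} give
\[
	|a_j-t_j-yu_j|\le C_3\varepsilon e^h
	\qquad\text{and}\qquad
	|yu_{\tau_0+1}|\le C_3\varepsilon e^h.
\]
Choose $\varepsilon$ so that $(2\bar b+1)C_3\varepsilon e^h<1/D_h$. If $|yu_j|\le2\bar bC_3\varepsilon e^h$, then $|a_j-t_j|<1/D_h$, so that $a_j=t_j$. This gives $|yu_j|\le C_3\varepsilon e^h$, and hence $|yu_{j+1}|\le2\bar bC_3\varepsilon e^h$. By induction, $a_j=t_j$ for $\tau_0<j\le\tau$.

Consequently, if $w$ occurs at a position $j\in[\tau_0,\tau-L]$, then the number read there is $\alpha_j$, and so $N(\alpha_j)\le C_2$. Each step multiplies $N$ by a bounded factor, whence $\tau-j\ge c_1h$ for large $h$. Put $\ell=\lfloor c_1h\rfloor-L$. We have shown that $\tau-\ell\ge\tau_0+L$ and that $w$ is not a factor of $b_{\tau-\ell+1}\cdots b_\tau$.

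\emph{Step 3: this has small probability.} Call a time $k$ \emph{exposed} if $\tau_0+L\le k<\tau$ and $\log(|\alpha_k|_v/\varepsilon_v)\in[h-C_4\ell,h]$ for some non-neutral $v\in V$, where $C_4$ bounds the steps of all the walks $S^v$. This condition is $\cF_k$-measurable. In the situation of Step~2, the time $\tau-\ell$ is exposed.

The expected number of exposed times is at most $C\ell^2$. Indeed, if $\chi_v\ne0$, the walk at $v$ spends an expected time $O(\ell)$ in any interval of length $C_4\ell$. If $v$ is critical, then from any point of $[h-C_4\ell,h]$ it is above $h$ after $\ell^2$ steps with probability bounded from below.

Let $p>0$ be the probability of the word $w$. By the Markov property, the probability that some exposed time is followed by $\ell$ letters avoiding $w$ is at most $C\ell^2(1-p)^{\lfloor\ell/L\rfloor}$. This is less than $\eta/2$ for large $h$. Step~1 then provides $m_0$.
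\end{proof}

We combine this with the counting argument of Erd\H os and Kahane.

\begin{theorem}
\label{Thm:Positive}
Let $\bb$ be a random base. If $\chi_v>0$ for some $v\in V$, then $\mu_{\bb}$ is almost surely a Rajchman measure.
\end{theorem}

\begin{proof}
Fix $M$. Suppose that $x$ satisfies~\eqref{Eq:Resonant}, and let $a_j$ be an integer nearest to $xu_j$. Put
\[
	f_1=a_1,\qquad f_{j+1}=a_{j+1}-\Big\lfloor a_j\frac{u_{j+1}}{u_j}+\frac12\Big\rfloor .
\]
We have $|a_{j+1}-a_ju_{j+1}/u_j|\le\|xu_{j+1}\|+2\bar b\,\|xu_j\|$. So the integers $f_1,\ldots,f_n$ are bounded, and the number of non-zero ones is at most some $s$ that depends only on $M$ and $\bar b$. Hence $f=(f_1,\ldots,f_n)$ belongs to a deterministic set with $O(n^s)$ elements. Conversely, each fixed $f$, completed by zeros, defines through the same recursion a sequence $(a_j)$ in which $a_j$ is $\cF_j$-measurable.

Apply Lemma~\ref{Lem:Block} with $\eta$ such that $2\sqrt\eta\le R^{-s-2}$, and put $I=\lfloor\log n/\log R\rfloor$. At most $M/\varepsilon^2$ indices $j\le n$ satisfy $\|xu_j\|>\varepsilon$. So, if $n$ is large and $\cR_n(M)$ holds, then for some $f$ at least $I/2$ of the events $\cG_{R^i}$ with $R^i\ge m_0$ and $i<I$ occur. The event $\cG_{R^i}$ is $\cF_{R^{i+1}}$-measurable. For each $f$, the probability in question is thus at most $2^I\eta^{I/2}=O(n^{-s-2})$. We obtain $\PP(\cR_n(M))=O(n^{-2})$, and Lemma~\ref{Lem:Resonance} applies.
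\end{proof}

\section{Zero exponents and multiplicity}
\label{Sec:Critical}

This section is devoted to the proof of the next theorem.

\begin{theorem}
\label{Thm:Critical}
Let $\bb$ be a random base over a spanning set $B$. If some place is neutral, or if $\kappa>1$, then $\mu_{\bb}$ is almost surely a Rajchman measure.
\end{theorem}

When $B$ is spanning, a number can be read at every position, and resonant words have a rigid description. Fix a finite non-empty set $F\subset K\setminus\{0\}$, an element $c_0\in K$ with $c_0>\max_{a\in F}|a|$, and a number $A>0$. A \emph{chain of length $N$ with $l$ breaks} for the word $b_1b_2\cdots$ consists of times $0=k_0<k_1<\cdots<k_l\le N$ and of elements $c_1,\ldots,c_l\in F$ such that the numbers
\[
	\alpha_j=Q_j\sum_{i:\,k_i\le j}\frac{c_i}{Q_{k_i}}
\]
satisfy $|\alpha_j|_v\le A$ for all $v\in V$ and $0\le j\le N$. In other words, $\alpha_0=c_0$ and $\alpha_j=b_j\alpha_{j-1}$, except that $c_i$ is added at time $k_i$. We put $k_{l+1}=N+1$.

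Since $Q_k>2^k$ for $k\ge1$, every subsum of $\sum_ic_i/Q_{k_i}$ that contains $c_0$ is positive. So Lemma~\ref{Lem:Liouville} applies. For a chain with at most $s$ breaks, and for all $v\in V$, it gives
\begin{equation}
\label{Eq:Lower}
	|\alpha_j/Q_j|_v\ge e^{-C(k_i+1)}\qquad\text{for }k_i\le j<k_{i+1},
\end{equation}
where $C$ depends on $s$. In particular,
\begin{equation}
\label{Eq:Ceiling}
	S_j^v\le C(k_i+1)\qquad\text{for }0\le j<k_{i+1}.
\end{equation}

\begin{lemma}
\label{Lem:Chain}
Suppose that all words of length $L$ are spanning, and fix $M$. There are $j_0$, $s$, $F$, $A$ and finitely many admissible values of $c_0$ such that the following holds. If $n\ge j_0+L$ and $b_1\cdots b_n$ is $M$-resonant, then $b_{j_0+1}\cdots b_n$ has a chain of length $n-L-j_0$ with at most $s$ breaks, starting from one of these values. Moreover, $\sum_j|\alpha_j|_v^2\le A$ for each archimedean $v\in V$.
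\end{lemma}

\begin{proof}
Take $x$ as in~\eqref{Eq:Resonant}, and let $a_j$ be an integer nearest to $xu_j$. For $0\le j\le n-L$, let $\alpha'_j$ be the number read at position $j$, and put $\eta_j=\max_{1\le i\le L}\|xu_{j+i}\|$. Then $\sum_j\eta_j^2\le LM$. Lemma~\ref{Lem:Reading} bounds $|\alpha'_j|_v$ for all $v\in V$, and it bounds $\sum_j|\alpha'_j|_v^2$ for archimedean $v\in V$.

By the same lemma, the numbers $\alpha'_j-b_j\alpha'_{j-1}$ have a fixed common denominator, and their images under all embeddings, including $\id$, are $O(\eta_j+\eta_{j-1})$. So they lie in a fixed finite set $F\cup\{0\}$. A non-zero algebraic integer has a conjugate of modulus at least $1$. Hence these numbers vanish unless $\eta_j+\eta_{j-1}\ge c$, which happens for a bounded number $s$ of indices.

Finally, $\alpha'_j\ge2^j-C$. We can thus fix $j_0$ such that $\alpha'_{j_0}>\max_{a\in F}|a|$. The number $\alpha'_{j_0}$ has bounded denominator and bounded conjugates, so it has finitely many possible values. The chain is given by $\alpha_j=\alpha'_{j_0+j}$.
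\end{proof}

From here on, $F$, $c_0$ and $A$ are fixed. We let $\cA_s(N)$ be the event that the random word $b_1b_2\cdots$ has a chain of length $N$ with at most $s$ breaks. The hardest case is $1<\kappa<\infty$, in which $\dim W\ge2$. If the walk climbs to height $g$ at a place $v$ along a chain, then some sum $\sum_ic_i/Q_{k_i}$ has size $O(e^{-g})$ at $v$. The next three lemmas show that such a cancellation has probability at most about $1/g$.

\begin{lemma}
\label{Lem:Counting}
Fix a place $v$, an integer $l\ge1$ and $c_1,\ldots,c_l\in F$. There is a constant $C_0$ with the following property. Let $R\ge1$ and $\rho>0$, and let $T_1,\ldots,T_l\subset\Gamma$ have diameter at most $R$. For $(\gamma_1,\ldots,\gamma_l)\in T_1\times\cdots\times T_l$, put $z_0=c_0$ and $z_i=c_i/(\gamma_1\cdots\gamma_i)$. Then at most $C_0$ of these tuples satisfy both
\[
	\Big|\sum_{i=0}^lz_i\Big|_v\le\rho
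	\qquad\text{and}\qquad
	\Big|\sum_{i\in J}z_i\Big|_v>\rho\,e^{C_0R}\quad\text{whenever }0\in J\subsetneq\{0,\ldots,l\}.
\]
\end{lemma}

\begin{proof}
There are finitely many such tuples. Fix one of them, with associated vector $z^0$, and let $\Lambda(y)=\sum_iz_i^0y_i$ for $y\in K^{l+1}$. To each of the tuples, associate $y=(z_i/z_i^0)_{0\le i\le l}$. Distinct tuples give distinct vectors. We have $y_0=1$, $y_i\in\Gamma$, $\dist(y_i,1)\le lR$ and $|\Lambda(y)|_v\le\rho$. Let $Y$ be the $K$-span of these vectors, and choose a basis of $Y$ among them.

For a non-empty $J\subsetneq\{0,\ldots,l\}$, let $y^J$ be obtained from $y$ by replacing the coordinates outside $J$ by $0$. We claim that $y^J\notin Y$. Suppose the contrary. As $y\in Y$, we may replace $J$ by its complement and assume that $0\in J$. By Cramer's rule, the coordinates of $y^J$ in our basis are quotients of determinants of order at most $l+1$. The non-zero entries of these determinants lie in $\Gamma$, within distance $lR$ of $1$. By Lemma~\ref{Lem:Liouville}, the coordinates have size at most $e^{CR}$ at $v$. Hence
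\[
	\Big|\sum_{i\in J}z_i\Big|_v=|\Lambda(y^J)|_v\le(l+1)e^{CR}\rho,
\]
which contradicts the hypothesis if $C_0$ is large.

Since $K$ is infinite, some linear form $\sum_ia_iy_i$ vanishes on $Y$ and at none of the finitely many vectors $y^J$. Its coefficients are non-zero, as we see by taking for $J$ the singletons. Each of our vectors $y$ then solves $\sum_{i\ge1}(-a_i/a_0)y_i=1$ without vanishing subsums. Theorem~\ref{Thm:ESS} bounds their number.
\end{proof}

\begin{lemma}
\label{Lem:Hitting}
Suppose that $\dim W\ge2$. If $\gamma\in\Gamma$ and $t=\log\gamma\ge2$, then the probability that $Q_j=\gamma$ for some $j$ is at most $C(\log t)/t$.
\end{lemma}

\begin{proof}
Two of the forms $\log|\cdot|_v$, $v\in V_0$, are linearly independent. They vanish on the mean step, whereas the form $\log$ does not. So the rank $r$ of $\Gamma$ is at least $3$. The equality $Q_j=\gamma$ requires $ct\le j\le Ct$.

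The affine hull of $B$ in $\Gamma\otimes\R$ has dimension $r-1$ or $r$. In the first case, some linear form equals $1$ on $B$. Then $\gamma$ determines $j$, and the probability is at most $Ct^{-(r-1)/2}\le C/t$. In the second case, the indices $j$ with $|j\,\EE\log b_1-t|>\sqrt t\log t$ contribute $O(te^{-c\log^2t})$, by Hoeffding's inequality. Each of the other $O(\sqrt t\log t)$ indices contributes $O(t^{-3/2})$.
\end{proof}

Given $s\ge1$, we let $\cD_m$ be the event that there are $v\in V_0$, $l\le s$, times $0<k_1<\cdots<k_l\le m$ and $c_1,\ldots,c_l\in F$ such that
\[
	\Big|c_0+\sum_{i=1}^l\frac{c_i}{Q_{k_i}}\Big|_v\le Ae^{-\sqrt m}.
\]

\begin{lemma}
\label{Lem:Cancellation}
Suppose that $\dim W\ge2$, and fix $s$. If $\delta>0$ is small enough, then for all large $m$ and all events $\cH\in\cF_{\lfloor\delta\sqrt m\rfloor}$,
\[
	\PP(\cH\cap\cD_m)\le\frac{(\log m)^C}{\sqrt m}\,\PP(\cH)+\frac1{m^2}.
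\]
\end{lemma}

\begin{proof}
Put $g=\sqrt m$, $\theta=1/(2s+2)$ and $\rho_l=e^{-(l+1)\theta g}$. Suppose that $\cD_m$ holds. For $I\subset\{1,\ldots,l\}$, let $Z_I=c_0+\sum_{i\in I}c_i/Q_{k_i}$. When $m$ is large, the inequality $|Z_I|_v\le\rho_{\#I}$ holds for the full set and fails for the empty set. Choose a minimal set for which it holds, and discard the other terms. After renumbering, we have $l\ge1$ and
\begin{equation}
\label{Eq:Minimal}
	|Z_{\{1,\ldots,l\}}|_v\le\rho_l,
	\qquad
	|Z_I|_v>\rho_l\,e^{\theta g}\quad\text{for all }I\subsetneq\{1,\ldots,l\}.
\end{equation}
There are boundedly many choices of $v$, $l$ and $c_1,\ldots,c_l$, so we may fix them. Then~\eqref{Eq:Minimal} is a condition on the increments $\gamma_i=Q_{k_i}/Q_{k_{i-1}}$.

The full sum is not zero, so Lemma~\ref{Lem:Liouville} gives $k_l\ge cg$. Hence $\log\gamma_i\ge\theta'g$ for some $i$, where $\theta'>0$ is a constant. We take $\delta$ such that $\delta\log\bar b\le\theta'/2$.

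Let $\Delta\subset\Gamma\otimes\R$ be the segment from the origin to $m$ times the mean step. By Hoeffding's inequality, outside an event of probability at most $m^{-2}$, all the quotients $Q_k/Q_j$ with $j<k\le m$ lie within distance $g\log m$ of $\Delta$. For an integer $a\ge0$, put
\[
	\Gamma_a=\{\gamma\in\Gamma : \dist(\gamma,\Delta)\le g\log m,\ \ a\theta'g\le\log\gamma<(a+1)\theta'g\}.
\]
This set is empty unless $a\le Cg$. The form $\log$ is positive on the mean step, so $\Gamma_a$ has diameter $O(g\log m)$. It can thus be divided into $(\log m)^{C}$ parts of diameter at most $\theta g/C_0$. By Lemma~\ref{Lem:Counting}, each product $\Gamma_{a_1}\times\cdots\times\Gamma_{a_l}$ contains at most $(\log m)^C$ tuples that satisfy~\eqref{Eq:Minimal}. Only the products with $(a_1,\ldots,a_l)\ne0$ matter.

Fix such a tuple, and condition on the first $\lfloor\delta g\rfloor$ letters. Their product $Q$ satisfies $\log Q\le\theta'g/2$. Let $i_0$ be the first index such that $\gamma_1\cdots\gamma_{i_0}>Q$. Then $a_i=0$ for $i<i_0$, and
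\[
	\log(\gamma_1\cdots\gamma_{i_0}/Q)\ge a_{i_0}\theta'g/2 .
\]
Starting from $Q$, the increasing sequence $(Q_j)$ has to visit the points $\gamma_1\cdots\gamma_i$, $i\ge i_0$, one after the other. By the strong Markov property and Lemma~\ref{Lem:Hitting}, this has conditional probability at most
\[
	\prod_{i:\,a_i\ge1}\frac{C\log m}{a_i\,g}.
\]
The sum of these products over all $(a_1,\ldots,a_l)\ne0$ is at most $(1+C\log^2m/g)^l-1$, which is $O(\log^2m/g)$. The lemma follows.
\end{proof}

\begin{proposition}
\label{Pro:Summable}
If $\kappa>1$, then for each $s\ge0$ there is $\eta>0$ such that $\PP(\cA_s(N))=O(N^{-1-\eta})$.
\end{proposition}

\begin{proof}
First suppose that $\kappa=\infty$, and take $v$ as in Lemma~\ref{Lem:Cone}(2). Along a chain,~\eqref{Eq:Ceiling} gives $|S_j^v|\le C(k_i+1)$ for $j<k_{i+1}$. By Lemma~\ref{Lem:Cone}(3), outside an event of probability $O(N^{-2})$, we have $\max_{j<m}|S_j^v|>m^{1/3}$ for all $m\ge\log^4N$. Then $k_{i+1}\le\max\{\log^4N,\,C(k_i+1)^3\}$ for all $i\le l$. So $N+1=k_{l+1}$ is bounded by a fixed power of $\log N$, which is impossible for large $N$.

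Now suppose that $1<\kappa<\infty$. We argue by induction on $s$. For $s=0$, the result follows from~\eqref{Eq:Ceiling} and Lemma~\ref{Lem:Cone}(1). Let $s\ge1$, and assume the result for $s-1$ with an exponent $\eta\le\min\{1,\kappa-1\}$. It suffices to consider chains with exactly $s$ breaks. For such a chain, let
\[
	G=\max\{S_j^v : 0\le j\le N,\ v\in V_0\},
\]
and let $m$ be the power of $2$ such that $m\le\max\{k_s,G^2\}<2m$.

If $k_s\ge m$, then $\cA_{s-1}(m-1)$ holds. If $k_s<m$, then $G\ge\sqrt m$. For a pair $(j,v)$ that attains $G$, we get $|\alpha_j/Q_j|_v\le Ae^{-\sqrt m}$, so that $\cD_m$ holds. Moreover, $G\le C(k_s+1)$ by~\eqref{Eq:Ceiling}. Hence $k_s>\delta\sqrt m$ if $\delta$ is small, and $\cA_{s-1}(\lfloor\delta\sqrt m\rfloor)$ holds as well. In both cases, the event
\[
	\cB_m=\cA_{s-1}(m-1)\cup\big(\cA_{s-1}(\lfloor\delta\sqrt m\rfloor)\cap\cD_m\big)\in\cF_m
\]
occurs. The induction hypothesis and Lemma~\ref{Lem:Cancellation} give, for large $m$,
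\[
	\PP(\cB_m)\le Cm^{-1-\eta}+\frac{(\log m)^C}{\sqrt m}\,m^{-(1+\eta)/2}+\frac1{m^2}.
\]
So $\PP(\cB_m)\le Cm^{-1-\eta/3}$ for all $m$.

The powers of $2$ with $m\ge N/2$ thus contribute $O(N^{-1-\eta/3})$. Let $m<N/2$. Outside an event of probability $O(N^{-3})$, we have $|S_m^v|\le\sqrt m\log N$ for all $v\in V_0$. Since $G<\sqrt{2m}$, we then have $S_j^v-S_m^v\le2\sqrt m\log N$ for $m\le j\le N$ and $v\in V_0$, provided $N$ is large. This last event is independent of $\cB_m$. By Lemma~\ref{Lem:Cone}(1), and because $\kappa\ge1+\eta/3$, the contribution of $m$ is at most
\[
	Cm^{-1-\eta/3}\Big(\frac{m\log^2N}{N}\Big)^{\kappa}+\frac C{N^3}\le CN^{-1-\eta/3}(\log N)^{2\kappa}.
\]
There are $O(\log N)$ such values of $m$, so $\PP(\cA_s(N))=O(N^{-1-\eta/4})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Critical}]
Fix $M$. If $\kappa>1$, then Lemma~\ref{Lem:Chain} and Proposition~\ref{Pro:Summable} give $\sum_n\PP(\cR_n(M))<\infty$. Suppose instead that $v$ is neutral, and consider the chain given by Lemma~\ref{Lem:Chain}. We have $|Q_j|_v=1$ and $\sum_j|\alpha_j|_v^2\le A$. So~\eqref{Eq:Lower} yields $k_{i+1}-k_i\le Ae^{2C(k_i+1)}$ for all $i\le l$. The length of the chain is therefore bounded, and $\cR_n(M)$ is empty for large $n$. In both cases, Lemma~\ref{Lem:Resonance} applies.
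\end{proof}

\section{Random bases whose symmetric set is a set of uniqueness}
\label{Sec:Main}

We can now put the three previous theorems together. For $\lambda\in K$, we let $T_\lambda$ be the least $n\ge0$ such that $\lambda P_n$ is not a Pisot number of $K$, with $T_\lambda=\infty$ if there is none.

\begin{theorem}
\label{Thm:Main}
Let $\bb$ be a random base over a finite set $B$ of real algebraic numbers greater than $2$. Suppose that $B$ is spanning, or that there is at most one critical place. Then the four conditions below are equivalent.
\begin{enumerate}
\item Almost surely, $E(\bb)$ is a set of uniqueness.
\item Almost surely, $\mu_{\bb}$ is not a Rajchman measure.
\item No place is neutral, $\chi_v\le0$ for all $v\in V$, and $\kappa\le1$.
\item No place is neutral, and $\EE\,T_\lambda=\infty$ for some $\lambda\in K$.
\end{enumerate}
If they fail, then almost surely $\mu_{\bb}$ is a Rajchman measure and $E(\bb)$ is a set of multiplicity.
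\end{theorem}

\begin{proof}
Theorem~\ref{Thm:Uniqueness} gives $(3)\Rightarrow(1)$, and Theorem~\ref{Thm:Classical} gives $(1)\Rightarrow(2)$. We show that if (3) fails, then $\mu_{\bb}$ is almost surely a Rajchman measure. This proves $(2)\Rightarrow(3)$ and the last assertion.

By Theorem~\ref{Thm:Positive}, we may assume that all exponents are non-positive. By Theorem~\ref{Thm:Critical}, it is then enough to check that $B$ is spanning. This needs an argument only when there is at most one critical place. In that case $\kappa\le\frac12$, so some embedding $\sigma$ defines a neutral place. We have $\overline{\sigma b}=1/\sigma b$ for $b\in B$. Hence complex conjugation preserves $\sigma K$, and it induces an automorphism $\iota$ of $K$ with $\iota b=1/b$ for all $b\in B$. The involution $v\mapsto v\circ\iota$ changes the sign of $\log|b|_v$, and it permutes the places of $V$ other than the one defined by $\iota$. All these places thus have exponent zero, and the critical ones come in pairs. So they are all neutral. It follows that a non-empty product $\gamma$ of elements of $B$ satisfies $|\sigma'\gamma|\le1<\gamma$ for every embedding $\sigma'\ne\id$. Hence $\gamma$ generates $K$, and $B$ is spanning by Lemma~\ref{Lem:Spanning}.

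Next, suppose that (3) holds. By Lemma~\ref{Lem:Repulsion}, with probability at least $cn^{-\kappa}$ we have $|P_j|_v\le A$ for all $j\le n$ and $v\in V$. Choose an integer $D\ge1$ such that these bounds imply $DP_j\in\OK$. Let $\lambda$ be the product of $D$ and a large power of a Pisot number of $K$. Then the same bounds imply $T_\lambda>n$. Since $\kappa\le1$, we get $\EE\,T_\lambda=\infty$.

Conversely, $T_\lambda>n$ implies that $\log|P_j|_v\le g$ for all $j\le n$ and $v\in V$, where $g$ depends only on $\lambda$. The probabilities of these events are summable if some exponent is positive, by Hoeffding's inequality. They are also summable if $\kappa>1$, by Lemma~\ref{Lem:Cone}. Hence $(4)\Rightarrow(3)$.
\end{proof}

The hypothesis on $B$ and on the critical places was used only for $(2)\Rightarrow(3)$ and for the last assertion. If $B=\{\beta\}$, then no place is critical and (3) says that $\beta$ is a Pisot number. We recover the theorem of Salem and Zygmund for algebraic $\beta$. Here the condition on neutral places is the one that excludes Salem numbers.

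For $K=\Q$, the set $B$ is spanning and no place is neutral. So no restriction is left.

\begin{corollary}
\label{Cor:Rational}
Let $\bb$ be a random base over a finite set of rational numbers greater than $2$. If there is a positive integer $\lambda$ such that
\[
	\sum_{n\ge1}\PP\big(\lambda P_1,\ldots,\lambda P_n\text{ are all integers}\big)=\infty,
\]
then $E(\bb)$ is almost surely a set of uniqueness. If there is none, then $E(\bb)$ is almost surely a set of multiplicity.
\end{corollary}

\begin{example}
Let $\beta_n$ equal $4$ with probability $p\in(0,1)$, and $5/2$ otherwise. The $5$-adic exponent is negative, and the $2$-adic one is $(1-3p)\log2$. So $E(\bb)$ is almost surely a set of uniqueness if $p\ge\frac13$, and of multiplicity if $p<\frac13$.
\end{example}

\begin{example}
Let $\varphi$ be the golden ratio. Let $\beta_n$ equal $3$ with probability $p\in(0,1)$, and $\varphi^2$ otherwise. Both values are Pisot numbers. The set $B$ is not spanning, because of the words $33\cdots3$, but there is at most one critical place. The exponent of the conjugate embedding is $p\log3-2(1-p)\log\varphi$. Hence $E(\bb)$ is almost surely a set of uniqueness if
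\[
	p\le\frac{2\log\varphi}{\log3+2\log\varphi}\approx0.467,
\]
and of multiplicity otherwise.
\end{example}

\begin{example}
Let $p\in(0,1)$. Give probability $p/2$ to each of the numbers $78$ and $13/6$, and probability $(1-p)/2$ to each of $39/2$ and $26/3$. The $13$-adic exponent is $-\log13$. The $2$-adic and $3$-adic places are critical, and their walks have correlation $2p-1$. By~\eqref{Eq:Quadrant}, we have $\kappa\le1$ exactly when $p\ge\frac12$. So $E(\bb)$ is almost surely a set of uniqueness for $p\ge\frac12$ and of multiplicity for $p<\frac12$, although none of the exponents $\chi_v$ depends on $p$.
\end{example}

\section{Stationary bases and transcendental bases}
\label{Sec:Beyond}

For a spanning set, independence is needed only when the largest exponent is zero.

\begin{theorem}
\label{Thm:Stationary}
Let $\bb$ be a stationary ergodic sequence with values in $B$, and put $\chi_v=\EE\log|\beta_1|_v$. If $\chi_v<0$ for all $v\in V$, then $E(\bb)$ is almost surely a set of uniqueness. If $B$ is spanning and $\chi_v>0$ for some $v\in V$, then $\mu_{\bb}$ is almost surely a Rajchman measure.
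\end{theorem}

\begin{proof}
Extend $\bb$ to a two-sided stationary sequence. In the first case, the ergodic theorem shows that the sums $\sum_{j\ge0}\sum_{v\in V}|\beta_{n-j+1}\cdots\beta_n|_v$ are almost surely finite. They dominate $\Phi_n(\bb)$ and form a stationary sequence. By Poincar\'e recurrence, $\liminf_n\Phi_n(\bb)<\infty$, and Proposition~\ref{Pro:Deterministic} applies.

In the second case, almost surely $\log|P_n|_v=\chi_vn+o(n)$. Suppose that $\beta_n\cdots\beta_1$ is $M$-resonant for infinitely many $n$, and consider the chains given by Lemma~\ref{Lem:Chain}. Along them, $S_j^v=\chi_vj+o(n)$ uniformly in $j$. By~\eqref{Eq:Ceiling}, we get $k_{i+1}\le Ck_i+o(n)$ for all $i\le l$. As the number of breaks is bounded, the length $n-L-j_0$ is $o(n)$, which is absurd. We conclude with Lemma~\ref{Lem:Resonance}.
\end{proof}

A constant base that gives a set of uniqueness is algebraic. The last result shows that this fails for random bases. So algebraicity cannot be turned from a hypothesis of Theorem~\ref{Thm:Main} into a conclusion.

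\begin{proposition}
\label{Pro:Transcendental}
For $\gamma\in(2,3)$, let each $\beta_n$ be chosen independently and uniformly from the list $6,\ \gamma,\ 6/\gamma$. For all $\gamma$ in a dense $G_\delta$ subset of $(2,3)$, and hence for some transcendental $\gamma$, the set $E(\bb)$ is almost surely a set of uniqueness.
\end{proposition}

\begin{proof}
We use the same random sequence of choices for all $\gamma$, and we write $E_\gamma$ for the resulting set. Let $\cE_i(\gamma)$ be the event that $NE_\gamma$ is disjoint from $[\frac13,\frac23]+\Z$ for some integer $N\ge i$. The set $E_\gamma$ depends continuously on $\gamma$ in the Hausdorff metric. By Fatou's lemma, the set $O_i=\{\gamma : \PP(\cE_i(\gamma))>1-2^{-i}\}$ is therefore open.

Let $\gamma=2^a3^b\in(2,3)$, where $a,b\in\Z$. The $2$-adic and $3$-adic valuations of $\beta_n$ both have mean $\frac23$. So, in the two-sided model, the valuations of the products $\beta_{n-j+1}\cdots\beta_n$, $j\ge0$, are almost surely bounded from below. By prescribing that enough of the last letters equal $6$, we see that with positive probability all these products are integers and $\beta_{n+1}=6$. By ergodicity, this almost surely happens for infinitely many $n\ge1$. For such $n$, the number $P_n$ is an integer and $P_nE_\gamma\subset[-\frac16,\frac16]+\Z$. Hence $\gamma\in O_i$ for all $i$.

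These numbers $\gamma$ are dense in $(2,3)$, so $\bigcap_iO_i$ is a dense $G_\delta$ set. For $\gamma$ in this set, the events $\cE_i(\gamma)$ decrease with $i$ and their probabilities tend to $1$. So they all have probability $1$, and $E_\gamma$ is almost surely an $H^{(1)}$-set.
\end{proof}

\section{Further work}

One case of algebraic random bases is not settled here: the set $B$ is not spanning, all exponents are non-positive, at least two places are critical, and condition (3) of Theorem~\ref{Thm:Main} fails. For a given $B$, this can happen only for probability vectors in a finite union of hyperplanes. We expect multiplicity in this case. The obstacle is that, without the spanning condition, we have no bound on the number of breaks, while the constants of Section~\ref{Sec:Critical} depend on this number.

For transcendental values, Proposition~\ref{Pro:Transcendental} suggests that a classification has to involve the quality of approximation of $B$ by algebraic sets. Our construction uses three values, two of which have the same probability. We do not know whether a random base with two values can give sets of uniqueness when one of the values is transcendental.

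For stationary bases whose largest exponent is zero, Proposition~\ref{Pro:Deterministic} still gives a sufficient condition for uniqueness. Our proof of its necessity uses independence in an essential way. Markov chains would be the natural next case.

\begin{thebibliography}{99}

\bibitem{BKTZ2025}
S.~Baker, H.~Koivusalo, S.~Troscheit, and X.~Zhang.
On the Fourier transform of random Bernoulli convolutions.
Preprint, arXiv:2507.21605, 2025.

\bibitem{Bary1937}
N.~Bary.
Sur le r\^ole des lois diophantiques dans le probl\`eme d'unicit\'e du d\'eveloppement trigonom\'etrique.
\emph{Mat. Sbornik}, 2(44):699--724, 1937.

\bibitem{Bremont2021}
J.~Br\'emont.
Self-similar measures and the Rajchman property.
\emph{Ann. H. Lebesgue}, 4:973--1004, 2021.

\bibitem{DW2015}
D.~Denisov and V.~Wachtel.
Random walks in cones.
\emph{Ann. Probab.}, 43(3):992--1044, 2015.

\bibitem{DW2019}
D.~Denisov and V.~Wachtel.
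Alternative constructions of a harmonic function for a random walk in a cone.
\emph{Electron. J. Probab.}, 24, 2019. arXiv:1805.01437.

\bibitem{Esseen1968}
C.-G. Esseen.
On the concentration function of a sum of independent random variables.
\emph{Z. Wahrscheinlichkeitstheorie verw. Gebiete}, 9:290--308, 1968.

\bibitem{ESS2002}
J.-H. Evertse, H.~P. Schlickewei, and W.~M. Schmidt.
Linear equations in variables which lie in a multiplicative group.
\emph{Ann. of Math. (2)}, 155(3):807--836, 2002.

\bibitem{KahaneSalem1963}
J.-P. Kahane and R.~Salem.
\emph{Ensembles parfaits et s\'eries trigonom\'etriques}.
Hermann, Paris, 1963.

\bibitem{KechrisLouveau1987}
A.~S. Kechris and A.~Louveau.
\emph{Descriptive set theory and the structure of sets of uniqueness}.
London Math. Soc. Lecture Note Series 128. Cambridge University Press, 1987.

\bibitem{KochenStone1964}
S.~Kochen and C.~Stone.
A note on the Borel--Cantelli lemma.
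\emph{Illinois J. Math.}, 8:248--251, 1964.

\bibitem{LaiXie2026}
C.-K. Lai and Y.-H. Xie.
On constructions of full-dimensional absolutely normal sets of uniqueness.
Preprint, arXiv:2601.03402, 2026.

\bibitem{LiSahlsten2022}
J.~Li and T.~Sahlsten.
Trigonometric series and self-similar sets.
\emph{J. Eur. Math. Soc.}, 24(1):341--368, 2022.

\bibitem{Meyer1972}
Y.~Meyer.
\emph{Algebraic numbers and harmonic analysis}.
North-Holland, Amsterdam, 1972.

\bibitem{Nguyen2026}
K.~D. Nguyen.
Algebraic numbers and Fourier analysis: Salem's third problem.
Preprint, arXiv:2604.18875, 2026.

\bibitem{PSS2000}
Y.~Peres, W.~Schlag, and B.~Solomyak.
Sixty years of Bernoulli convolutions.
In \emph{Fractal geometry and stochastics II}, Progr. Probab. 46, pages 39--65. Birkh\"auser, Basel, 2000.

\bibitem{Salem1942}
R.~Salem.
On sets of multiplicity for trigonometrical series.
\emph{Amer. J. Math.}, 64:531--538, 1942.

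\bibitem{Salem1943}
R.~Salem.
Sets of uniqueness and sets of multiplicity.
\emph{Trans. Amer. Math. Soc.}, 54:218--228, 1943.

\bibitem{Salem1963}
R.~Salem.
\emph{Algebraic numbers and Fourier analysis}.
D. C. Heath, Boston, 1963.

\bibitem{SalemZygmund1955}
R.~Salem and A.~Zygmund.
Sur un th\'eor\`eme de Piatet\c{c}ki-Shapiro.
\emph{C. R. Acad. Sci. Paris}, 240:2040--2042, 1955.

\bibitem{VarjuYu2022}
P.~P. Varj\'u and H.~Yu.
Fourier decay of self-similar measures and self-similar sets of uniqueness.
\emph{Anal. PDE}, 15(3):843--858, 2022.

\end{thebibliography}

\end{document}
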